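\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\a{\mathfrak{a}}
\def\z{\mathfrak{z}}
\def\w{\mathfrak{w}}
\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{Lax operators and Liouville integrability for arbitrary linear deformations of the matrix product}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
{\bf Abstract}

We consider the quadratic matrix ODE associated with an arbitrary associative multiplication compatible with the product in a semi-simple algebra over $\C$. We find the closed form of its Lax operator and prove that the equation is Liouville integrable with rational first integrals. For the algebra $Mat_n$ the dressing operator can always be chosen quadratic in the spectral parameter. An example shows that it cannot always be chosen linear.
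\end{minipage}

\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

Let $V=Mat_{n_1}\oplus\dots\oplus Mat_{n_m}$. We write $x=(x_1,\dots,x_m)$, put $\tr x=\sum\tr x_\alpha$ and identify $V^*$ with $V$ by the form $\tr(xy)$. A second multiplication $\circ$ on $V$ is called compatible if $xy+\lambda\,x\circ y$ is associative for all $\lambda$. In this case there is an operator series $S_\lambda={\bf 1}+\lambda R+O(\lambda^2)$ such that
\begin{equation}\label{dress}
S_\lambda(x)\,S_\lambda(y)=S_\lambda(xy+\lambda\,x\circ y).
\end{equation}
Following \cite{GS}, Odesskii and Sokolov \cite{OS1} associate with $\circ$ the equation
\begin{equation}\label{top}
\frac{dx}{dt}=[R(x)+R^*(x),\,x].
\end{equation}
It is Hamiltonian for the standard linear Poisson bracket on $V$, with Hamiltonian $\tr(xR(x))$, and has the Lax operator $L=(S_\lambda^{-1})^*(x)$. The Taylor coefficients in $\lambda$ of the functions $\tr L_\alpha^j$ will be called the {\it Lax integrals}. They are polynomials in $x$ that do not depend on the choice of $S_\lambda$. The Hamiltonian is a linear combination of them.

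The main results of \cite{OS1} are closed formulas for $S_\lambda$ and $L$ when $\circ$ is related to the affine Dynkin diagram $\tilde A_{2k-1}$. For $V=Mat_n$ the diagrams $\tilde D$ and $\tilde E$ were treated in \cite{OS3}. In all these matrix cases one can take $S_\lambda={\bf 1}+\lambda R$, that is, $R$ is a Nijenhuis operator. The multiplications related to Dynkin diagrams form a special class, see \cite{OS2}. Our first result covers all compatible multiplications.

\medskip
{\bf Theorem 1.} {\it The operator $S_\lambda$ can always be chosen as follows. The indices $\alpha$ split into groups, and $n_\alpha$ is constant on each group. To a group of $d$ indices correspond a rational function $P(\mu)/Q(\mu)$ of degree $d$ with simple zeros $\lambda_\alpha$ and an operator-valued polynomial $\Phi(\mu)$ of degree at most $d+1$. In these terms
$$
S_\lambda(x)_\alpha=g_\alpha\,\frac{\Phi(\mu_\alpha)(x)}{Q(\mu_\alpha)}\,g_\alpha^{-1},\qquad
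P(\mu_\alpha)=\lambda\,Q(\mu_\alpha),\qquad \mu_\alpha|_{\lambda=0}=\lambda_\alpha,
$$
where the matrices $g_\alpha$ are constant. For $V=Mat_n$ one can take
$$
S_\lambda={\bf 1}+\lambda R+\lambda^2R_2 .
$$
This degree is optimal: there is a compatible multiplication on $Mat_{49}$ for which no operator ${\bf 1}+\lambda R$ satisfies (\ref{dress}).}
\medskip

A Lax operator does not by itself give Liouville integrability. The Lax integrals are too few already for $x\circ y=xcy$, where $c$ is diagonal with a multiple eigenvalue. Bolsinov's criterion \cite{Bol} tells when the Casimir functions of a Poisson pencil form a complete family. For the pencil defined by a splitting of a reductive Lie algebra into two subalgebras, Panyushev and Yakimova \cite{PY} proved completeness when both subalgebras are spherical. Without assumptions of this kind, the best result known to us is Kozlov's theorem \cite{Koz}, which supplies the missing integrals as analytic functions near a generic point. Our main result is global and needs no assumption on $\circ$.

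\medskip
{\bf Theorem 2.} {\it For every compatible multiplication on $V$, the Lax integrals lie in a Poisson commutative field of rational functions on $V$ of transcendence degree $\frac12\sum n_\alpha(n_\alpha+1)$. Thus equation (\ref{top}) is Liouville integrable with rational first integrals.}
\medskip

In Section 1 we regard the pair of multiplications as a sheaf of algebras without cohomology and prove Theorem 1. Such sheaves were introduced for the Yang-Baxter equation by Cherednik \cite{Ch}; see \cite{Pol} for the associative case. Section 2 contains a lemma on the Kirillov form, in the spirit of \cite{KP}. In Section 3 we construct complete families of functions for any pair consisting of an associative algebra and its subalgebra. This is an analog of the problem of integrable pairs \cite{BJ}. The construction uses Thimm's chains of subalgebras \cite{Th} and Sadetov's induction over ideals with extension of the ground field \cite{Sad}. In Section 4 we apply it at the poles of $L$ and prove Theorem 2.

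\section{Closed form of the operator $S_\lambda$.}

Consider on $\P^1$ the sheaf $\A=V\otimes{\cal O}(-1)$. Its sections over $\C$ form $V[\lambda]$, and near infinity it is generated by $\lambda^{-1}V$. The product $xy+\lambda\,x\circ y$ makes $\A$ a sheaf of algebras without unity, and
\begin{equation}\label{acyc}
H^0(\A)=H^1(\A)=0.
\end{equation}
Conversely, a locally free sheaf of algebras on $\P^1$ satisfying (\ref{acyc}) is a sum of copies of ${\cal O}(-1)$, so its multiplication is linear in $\lambda$.

\medskip
{\bf Proposition 1.} {\it There are a disjoint union $X$ of projective lines, a finite map $\pi:X\to\P^1$ unramified over $0$, a vector bundle $E$ on $X$ and an embedding of sheaves of algebras $\A\subset\pi_*{\cal E}nd\,E$. The embedding is an isomorphism outside a finite set that does not contain $0$. On each component of $X$, the bundle $E$ is a sum of line bundles whose degrees differ by at most one.}

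{\bf Proof.} The trace form of the regular representation of $\A$ is non-degenerate at $\lambda=0$. Hence the generic fiber of $\A$ is semi-simple. By Tsen's theorem it is a sum of matrix algebras over function fields of curves. Let $X$ be the disjoint union of the corresponding smooth projective curves. Choose a vector bundle $E_0$ in the sum of the standard modules, and let $E$ be the ${\cal O}_X$-module generated by $E_0$ and $\A E_0$. Then $\A\subset{\cal M}=\pi_*{\cal E}nd\,E$, and the quotient has finite length.

The sheaf ${\cal M}$ lies in the dual of $\A$ with respect to the trace form. Therefore ${\cal M}=\A$ near $0$. In particular, the fiber of ${\cal M}$ at $0$ is semi-simple, so $\pi$ is unramified over $0$.

The map $H^1(\A)\to H^1({\cal M})$ is onto, whence $H^1(X,{\cal E}nd\,E)=0$. Since ${\cal O}_X$ is a direct summand of ${\cal E}nd\,E$, all components have genus zero. Since $H^1({\cal O}(j))\ne0$ for $j\le-2$, the degrees of the summands of $E$ differ by at most one. \qed

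{\bf Proof of Theorem 1.} The isomorphism $\A|_0={\cal M}|_0$ labels the points over $0$ by the indices $\alpha$. We group them according to the components of $X$. On a component choose a coordinate $\mu$ that is finite at these points, and write $\pi=P/Q$. Use the splitting of $E$ to trivialize it for $\mu\neq\infty$.

An element $x\in V$ is a section of $\A$ with a simple pole at $\lambda=\infty$. Its matrix entries are sections of ${\cal O}(j)$, $j\le1$, with poles bounded by the divisor $\pi^*(\infty)$. So they are polynomials of degree at most $d+1$ divided by $Q$. Evaluation at the points $\mu_\alpha(\lambda)$ gives an operator satisfying (\ref{dress}). At $\lambda=0$ it is an inner automorphism of $V$, which we remove by the matrices $g_\alpha$. If $V=Mat_n$, then $d=1$, and we take $\mu=\lambda$, $Q=1$. The last assertion is proved by the following example. \qed

{\bf Example.} Let $Y$ be an elliptic curve with origin $o$, let $\iota=-1$, and let $\rho:Y\to\P^1$ be the quotient by $\iota$. By \cite{At}, there is a unique stable bundle $F$ of rank $7$ with determinant ${\cal O}(3o)$. Since $F$ is unique and simple, $\iota$ lifts to an involution of $F$.

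The spaces $H^0({\cal E}nd\,F)$ and $H^1({\cal E}nd\,F)=H^1({\cal O}_Y)$ are one-dimensional, and $\iota$ acts on them by $1$ and $-1$. So the sheaf $\A_1=(\rho_*{\cal E}nd\,F)^\iota$ has $H^0=\C$ and $H^1=0$. Let $\tau_1,\dots,\tau_4$ be the traces of $\iota$ in the fibers of $F$ at the fixed points. The holomorphic Lefschetz formula for ${\cal E}nd\,F$ reads $2=\frac12\sum\tau_i^2$. Hence $\sum|\tau_i|\le4$.

Take a point $q$ which is not a branch point. The fiber of $\A_1\otimes Mat_7$ at $q$ is $\End(\C^7\otimes\C^7)$. Let $v=\sum e_i\otimes e_i$, and let $\A\subset\A_1\otimes Mat_7$ consist of the sections $a$ with $a(q)v=0$. The map $a\mapsto a(q)v$ is a bijection from the space $1\otimes Mat_7$ of global sections to $\C^7\otimes\C^7$. Thus $\A$ satisfies (\ref{acyc}). Placing $\lambda=0$ at a generic point, we get a compatible multiplication on $Mat_{49}$.

Suppose that ${\bf 1}+\lambda R$ satisfies (\ref{dress}). Then $\A$ embeds in ${\cal E}nd({\cal O}^{49})$. By the Skolem-Noether theorem, $\A$ preserves a lattice $E'\cong{\cal O}(-1)^{49}$ in its standard generic module, and $\chi(E')=0$.

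Locally ${\cal O}+\A$ is the full stabilizer of a chain of lattices, and it preserves no other lattices. At a branch point the chain consists of the lattices $(\rho_*s^jF)^\iota\otimes\C^7$, where $s$ is a local parameter on $Y$. At $q$ it is generated by the standard lattice and its enlargement by a simple pole along $v$. Consequently $E'$ contains, with colength $0$ or $1$, a lattice $E_1\otimes\C^7$, where $E_1=(\rho_*F(D))^\iota$ and $D$ is an invariant divisor. From $\chi(E')=0$ we get $\chi(E_1)=0$. The Lefschetz formula gives
$$
\chi(E_1)=\tfrac12\deg F(D)+\tfrac14\sum\pm\tau_i ,
$$
so $|\deg F(D)|\le2$. This contradicts $\deg F(D)\equiv3\pmod 7$.

\section{The Kirillov form on isospectral families.}

Let $\K$ be the algebraic closure of the function field of a variety over an algebraically closed field containing $\C$. Tangent vectors at the generic point are derivations of $\K$ over the ground field, and $d$ is the corresponding differential. We extend $d$ to algebraic functions of $w$ and to Puiseux series in $t$ by $dw=dt=0$. We write $O(1)$ for a series without negative powers and $o(1)$ for a series with positive powers only.

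A matrix $y$ over one of these fields is called {\it isospectral} if $d$ kills its characteristic polynomial. Then $y=hy_0h^{-1}$ over the algebraic closure, with $y_0$ upper triangular and $dy_0=0$. Put
$$
\phi(y)=-d\tr(y_0\,h^{-1}dh).
$$
If $\delta_iy=[M_i,y]$, then $\phi(y)(\delta_1,\delta_2)=\tr(y[M_1,M_2])$. So $\phi(y)$ is the pull-back of the Kirillov form. It does not depend on the choices and is defined over the same field as $y$. We have
\begin{equation}\label{gauge}
\phi(gyg^{-1})=\phi(y)-d\tr(y\,g^{-1}dg),\qquad \phi(cy+c')=c\,\phi(y),
\end{equation}
where $c,c'$ are scalars with $dc=dc'=0$.

\medskip
{\bf Lemma 1.} {\it Let $y$ be isospectral.

(a) If $y$ is block triangular with diagonal blocks $y_i$, then $\phi(y)=\sum\phi(y_i)$.

(b) If $y=y^0+o(1)$, where $y^0$ does not depend on $t$, then $\phi(y)=\phi(y^0)+o(1)$.

(c) Let $y=\Theta+y^0+o(1)$, where $\Theta$ is diagonal, contains only negative powers of $t$, and $d\Theta=0$. Then $\phi(y)=\phi(y^0_\Theta)+o(1)$, where $y^0_\Theta$ is the block diagonal part of $y^0$ with respect to the eigenspaces of $\Theta$.}

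{\bf Proof.} First let $y$ be upper triangular. Write the Bruhat decomposition $h=b_1\sigma b_2$, where $\sigma$ is a permutation matrix. Then
$$
\tr(y_0h^{-1}dh)=\tr(y\,db_1b_1^{-1})+\tr(y_0b_2^{-1}db_2)
$$
is a combination of logarithmic differentials with constant coefficients. Thus $\phi(y)=0$, as is well known (cf.\ \cite{CG}). By (\ref{gauge}), we now have $\phi(y)=-d\tr(y\,dg\,g^{-1})$ for any $g$ such that $g^{-1}yg$ is triangular. Taking $g$ block diagonal gives (a). In case (b) we can choose $g$ with $g,g^{-1}=O(1)$, which gives the claim.

In case (c) write $y=\Theta+y'$. We look for $g=1+u$ with block off-diagonal $u$ such that $D=g^{-1}yg=\Theta+D'$ is block diagonal. The equations are
$$
D'=(y'+y'u)_{\rm diag},\qquad [\Theta,u]=uD'-(y'+y'u)_{\rm off}.
$$
The inverse of ${\rm ad}\,\Theta$ on the off-diagonal blocks raises the order in $t$. So successive approximations give a solution with $u=o(1)$. Then $D'=y^0_\Theta+o(1)$, and $\phi(D)=\phi(y^0_\Theta)+o(1)$ by (a), (b) and (\ref{gauge}). For $\theta=g^{-1}dg=o(1)$ we have
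$$
\phi(y)-\phi(D)=\tr(D\,\theta\wedge\theta)-\tr(dD\wedge\theta).
$$
Both terms are $o(1)$, because $dD$ and $[\theta,D]=g^{-1}dy\,g-dD$ are $O(1)$. \qed

Suppose that $y(w)=\sum_z y_z/(w-z)$ is isospectral, where the poles $z$ are constant. By Lemma 1(b) and the residue theorem for $\phi(y(w))\,dw$,
\begin{equation}\label{gaudin}
\sum\phi(y_z)=\phi\Big(\sum y_z\Big).
\end{equation}

\section{Complete families related to pairs of associative algebras.}

Let $Z$ be a variety, possibly reducible, with a 2-form $\omega$. A family of rational functions on $Z$ is called {\it complete} if, at a generic point of each component, the common kernel of their differentials is a maximal isotropic subspace. We use two observations from linear algebra.

(A) Let $Z_1\to Z$ be a fiber bundle, and equip $Z_1$ with the pull-back of $\omega$. Then a family on $Z$ is complete iff its pull-back is complete.

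(B) Suppose that $df_i=\omega(v_i,\cdot)$, where the vectors $v_i$ are tangent to the common level sets of the $f_j$. Then the tangent space to a generic level set contains its own orthogonal complement. Hence the $f_i$, together with any functions that are complete on the generic level set, are complete on $Z$.

For an algebra $C$ with unity, the group of invertible elements $C^\times$ is connected and acts on $C^*$. The Kirillov form $\omega_\Omega$ of an orbit $\Omega$ takes the value $\xi([a,b])$ on the vectors generated by $a,b\in C$. If $C$ is semi-simple, we identify $C^*$ with $C$ by the trace form.

We shall repeatedly pass to generic level sets. In this process the ground field grows, and the objects that appear are defined only up to conjugation. The group $\Gamma$ in the next definition ensures that the resulting functions are single-valued.

\medskip
{\bf Definition.} A {\it pair} over a field $k\supset\C$ consists of finite-dimensional $\bar k$-algebras $B\subset C$ with a common unity, orbits $\Omega\subset C^*$ and $\Omega'\subset B^*$, and a group $\Gamma$ of semi-linear automorphisms of $C$ preserving $B$, $\Omega$ and $\Omega'$. We require that

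{\bf 1.} the map $\Gamma\to\Gal(\bar k/k)$ is onto, and its kernel is the group of conjugations by $B^\times$;

{\bf 2.} $\Gamma$ contains the Galois group of a model of $C$ over some finite extension of $k$.
\medskip

If $\Gamma$ acts on a linear or affine space built from the pair, and $B^\times$ acts trivially on this space, then Galois descent applies. In particular, the $\Gamma$-fixed points are Zariski dense. Put
$$
Z=Z(C,B)=\{\xi\in\Omega:\ \xi|_B\in\Omega'\},\qquad \omega=\omega_\Omega-\omega_{\Omega'}.
$$
The vectors generated by $B$ lie in the kernel of $\omega$.

\medskip
{\bf Proposition 2.} {\it For every pair there is a complete family of $\Gamma$-invariant rational functions on $Z$.}
\medskip

We begin with two lemmas that reduce one pair to others.

\medskip
{\bf Lemma 2.} {\it Let $B\subset D\subset C$ be a $\Gamma$-stable subalgebra. Suppose that Proposition 2 holds, over all extensions of $k$, for the pairs $(C,D)$ and $(D,B)$ in which the orbit in $D^*$ is that of $\xi|_D$ for some $\xi\in Z$. Then it holds for $(C,B)$.}

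{\bf Proof.} Replacing $k$ by a finite extension and $\Gamma$ by a stabilizer, we may treat one component $Z_0$ of $Z$. Let $Y\subset D^*$ be the closure of $D^\times(Z_0|_D)$. Let $k_1$ be the field of rational functions on $Y$ invariant under $D^\times$ and $\Gamma$. By descent, $k_1$ generates $\bar k(Y)^{D^\times}$ over $\bar k$. Rational invariants separate generic orbits (Rosenlicht's theorem). So the generic level set of $k_1$ in $Y$ is, up to closure, an orbit $\Omega_D$ over $\bar k_1$.

Pull these functions back to $Z_0$. The differential of such a function at $\xi|_D$ is represented by an element of $D$ that stabilizes $\xi|_D$. The vector which this element generates at $\xi$ is tangent to $Z_0$ and to the level set. Thus (B) applies. The generic level set in $Z_0$ is dense in a union of components of
$$
Z_1=\{\xi\in\Omega:\ \xi|_D\in\Omega_D,\ \xi|_B\in\Omega'\}.
$$

Consider the maps $\gamma\otimes\sigma$, where $\gamma\in\Gamma$ and $\sigma\in\Gal(\bar k_1/k_1)$ agree on $\bar k$. Together with the conjugations by $D^\times$, respectively $B^\times$, they make $(C,D)$ and $(D,B)$ into pairs over $k_1$. The map
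$$
D^\times\times Z_1\to Z(C,D)\times Z(D,B),\qquad (g,\xi)\mapsto(g\xi,\ \xi|_D),
$$
is a fiber bundle, and the sum of the two forms pulls back to $\omega$. By (A), complete invariant families for the two pairs give a complete family on $Z_1$. Its members are invariant under all $\gamma\otimes\sigma$. Hence they are $\Gamma$-invariant rational functions on $Z_0$. \qed

For an ideal $I\subset C$ and $\eta\in I^*$ put $C_\eta=\{c\in C:\ \eta([c,I])=0\}$. This is a subalgebra, and $C_\eta^\times$ is the stabilizer of $\eta$.

\medskip
{\bf Lemma 3.} {\it Let $I$ be nilpotent, $\xi\in\Omega$, $\eta=\xi|_I$, and let $\Omega_\eta$ be the $C_\eta^\times$-orbit of $\xi|_{C_\eta}$. Then
$$
\{\xi'\in\Omega:\ \xi'|_I=\eta\}=\{\xi'\in C^*:\ \xi'|_I=\eta,\ \xi'|_{C_\eta}\in\Omega_\eta\},
$$
and on this set $\omega_\Omega$ is the pull-back of the Kirillov form of $\Omega_\eta$.}

{\bf Proof.} The left hand side is $C_\eta^\times\xi$, which gives the statement about the forms. The unipotent group $1+(I\cap C_\eta)$ preserves the affine space $\xi+(C_\eta+I)^\perp$. The annihilator of the tangent space to its orbit is $\{c:\eta([I\cap C_\eta,c])=0\}=C_\eta+I$. So the orbit is open in this affine space. Orbits of unipotent groups are closed, so it is the whole space. \qed

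Let $I\subset B$ be a $\Gamma$-stable nilpotent ideal of $B$, and fix $\eta=\xi|_I$ for some $\xi\in Z$. Then $Z=B^\times Z_\eta$, where $Z_\eta=\{\xi\in Z:\xi|_I=\eta\}$. By (A), it suffices to treat $Z_\eta$ and the stabilizer $\Gamma_\eta$. Lemma 3 now gives two reductions.

(C) If $I$ is an ideal of $C$, then $Z_\eta$ is an affine bundle over $Z(C_\eta,B_\eta)$, and the forms agree. So $(C,B)$ reduces to $(C_\eta,B_\eta)$.

(D) If $I^2=0$, then $I\subset B_\eta$ and $Z_\eta=Z(C,B_\eta)$. So $(C,B)$ reduces to $(C,B_\eta)$.

The remaining functions will be spectral invariants of matrices of the form $x+wa$ or $\sum y_z/(w-z)$. In both cases the spectral invariants commute with respect to the linear Poisson bracket in $x$, respectively in the $y_z$ (see \cite{MF,RS}). In our situation they will be $B^\times$-invariant and will span a $\Gamma$-stable space, which by descent has an invariant basis. Their Hamiltonian fields on $\Omega$ preserve $\xi|_B$, so (B) applies. Therefore {\it it suffices to check that $\omega$ vanishes on their level sets.}

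\medskip
{\bf Proof of Proposition 2.} We use induction on $\dim C$, over all fields at once. If $B=C$, then $\omega=0$ and there is nothing to prove.

\medskip
{\bf Case 1:} $C=\oplus\End(U_s)$ is semi-simple, and $B=P(W)$ is the stabilizer of a subspace $W=\oplus W^s$ of $U=\oplus U_s$. Here $W$ is $\Gamma$-stable, in the sense that the right ideal of operators with image in $W$ is $\Gamma$-stable. We use a second induction on $\dim W$. All constructions are made in all simple factors simultaneously.

For $x\in Z$ put $W_j=W+xW+\dots+x^{j-1}W$, with $W_0=0$. Let $\bar x_j:W_j/W_{j-1}\to W_{j+1}/W_j$ be the surjection induced by $x$. Let $I_j$ consist of the elements of $C$ that kill $W_j$ and have image in $W_j$. We apply (D) to $I_1,I_2,\dots$ in turn. Before step $j$, the subalgebra consists of the operators that preserve $W_1,\dots,W_j$ and commute with $\bar x_1,\dots,\bar x_{j-1}$. It contains $I_j$ as an ideal with square zero. Fixing $x|_{I_j}$ means fixing $W_{j+1}$ and $\bar x_j$. So we arrive at a pair $(C,B')$, where $B'$ consists of the operators that preserve all $W_j$ and commute with all $\bar x_j$. These data are the same for all $x\in Z(C,B')$.

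In each factor with $W^s\neq0$ take the first non-zero kernel of the composite maps $W\to W_{j+1}/W_j$. Let $W'\subset W$ be the sum of these kernels. If $W'\ne W$, apply Lemma 2 to $B'\subset P(W')\subset C$. The pair $(C,P(W'))$ is covered by the induction on $\dim W$, and the pair $(P(W'),B')$ by the induction on $\dim C$.

Let $W'=W$. The subspace $W_\infty=\bigcup W_j$ is invariant under all $x\in Z(C,B')$. If $P(W_\infty)\ne C$, apply Lemma 2 to this subalgebra. For the pair $(C,P(W_\infty))$ we have $\omega=0$ by Lemma 1(a), and the other pair has smaller dimension.

In the remaining case, each factor has either $W^s=0$ or $U_s\cong(W^s)^{\oplus r}$. Factors of the first kind contribute nothing to $\omega$. In a factor of the second kind, $B'$ consists of the block upper triangular matrices with equal diagonal blocks. The matrix $x$ is the sum of a block upper triangular matrix and the matrix $f$ with identity blocks just below the diagonal. The orbit $\Omega'$ is identified with the orbit of $y=\sum x_{jj}$.

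Let $a$ have the identity block in position $(1,r)$ and zeros elsewhere. It is canonically defined by the $W_j$ and $\bar x_j$, and it commutes with $B'$. Consider a level set of the spectral invariants of $x+wa$. By Lemma 1(b), $\phi(x+wa)$ is a polynomial in $w$. Conjugation by ${\rm diag}(u,u^2,\dots,u^r)$, where $u^r=w$, turns $x+wa$ into
$$
u\,(f+a)+{\rm diag}(x_{11},\dots,x_{rr})+O(u^{-1}).
$$
The cyclic matrix $f+a$ has $r$ eigenspaces, and the corresponding diagonal blocks of the second term all equal $y/r$. By Lemma 1(c), $\phi(x+wa)$ tends to $r\phi(y/r)=\phi(y)$ as $w\to\infty$. So this polynomial is constant, and $\phi(x)=\phi(y)$. This means that $\omega=0$ on the level set.

\medskip
For all other pairs we use induction on $\dim C-\dim B$. By Lemma 2, we may assume that $B\ne C$ and that there is no $\Gamma$-stable subalgebra strictly between $B$ and $C$.

\medskip
{\bf Case 2:} $C$ is semi-simple. If the radical $N$ of $B$ is non-zero, then $B\subset P(NU)\ne C$. So $B=P(NU)$, and we are in Case 1.

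Let $B$ be semi-simple, and let $a$ be a generic $\Gamma$-fixed element of its centralizer in $C$. This element is semi-simple. If $a$ is not central, then $B$ is the centralizer of $a$. On a level set of the spectral invariants of $x+wa$, the polynomial $\phi(x+wa)$ tends to $\phi(x|_B)$ as $w\to\infty$, by Lemma 1(c). Hence $\phi(x)=\phi(x|_B)$ and $\omega=0$.

If $a$ is central, then every $U_s$ is a simple $B$-module, and $a$ acts on the $U_s$ by distinct scalars $z_s$. Regard the component $x_s$ of $x$ as an element of the corresponding simple factor of $B$. Then $x|_B=\sum x_s$. By (\ref{gaudin}), $\omega$ vanishes on the level sets of the spectral invariants of $\sum x_s/(w-z_s)$.

\medskip
{\bf Case 3:} the radical $J$ of $C$ is non-zero. Put $H=B\cap J$. If $J\not\subset B$, then $C=B+J$ and $J^2\subset B$. Indeed, otherwise $C=B+J^2$, so $H$ generates $J$ and $H=J$. Thus $H$ is always an ideal of $C$. By (C) and induction we may assume that $\eta=\xi|_H$ satisfies $\eta([C,H])=0$. Then all points of $\Omega$ and $\Omega'$ restrict to $\eta$ on $H$.

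Suppose first that $H=J$. Extend $\eta$ by zero on a semi-simple complement to the radical. The extension vanishes on commutators. All such complements are conjugate (the Wedderburn-Malcev theorem), so the extension is canonical. Subtracting it, we pass to the smaller pair $(C/J,B/J)$.

Now let $H\ne J$. Then $H$ is the radical of $B$, and $M=J/H$ is a bimodule over $B/H$ without non-trivial $\Gamma$-stable sub-bimodules. The form $\omega_M(m,m')=\eta([m,m'])$ on $M$ satisfies $\omega_M(bm,m')=\omega_M(m,m'b)$. Its kernel is a $\Gamma$-stable sub-bimodule. So $\omega_M$ is either zero or non-degenerate.

Let $\omega_M=0$. Fix $\zeta=\xi|_J$, and let $B_\zeta=B\cap C_\zeta$. Then $C_\zeta=B_\zeta+J$, and $Z=B^\times Z_\zeta$, where $Z_\zeta=\{\xi\in Z:\xi|_J=\zeta\}$. The group $1+J$ acts trivially on $\Omega_\zeta$, so $\Omega_\zeta$ is identified with an orbit $\Omega''\subset B_\zeta^*$. By Lemma 3, restriction to $B$ identifies $Z_\zeta$ with $\{\beta\in\Omega':\beta|_{B_\zeta}\in\Omega''\}$. This is $Z(B,B_\zeta)$ with the opposite form, and $\dim B<\dim C$.

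Finally, let $\omega_M$ be non-degenerate. The group $1+J$ acts through $M$, simply transitively, on the affine space of extensions of $\eta$ to $J$. The group $B^\times$ acts on this space through the reductive group $(B/H)^\times$, so it has fixed points. By descent we can choose a point $\zeta$ fixed by $\Gamma$. Then $C_\zeta=B$, and Lemma 3 gives a $\Gamma$-equivariant decomposition
$$
\Omega=M\times\Omega_\zeta,\qquad \omega_\Omega=\omega_M+\omega_{\Omega_\zeta}.
$$
Subtracting the canonical extension of $\eta$ as above, we regard $\Omega_\zeta$ and $\Omega'$ as orbits in $B/H=\oplus\End(U_i)$. The moment map $\xi\mapsto\xi|_B$ is the sum of $y_0\in\Omega_\zeta$ and the quadratic moment map of $M$.

Write $M=\oplus\Hom(U_j,U_i)\otimes M_{ij}$. The form $\omega_M$ pairs $M_{ij}$ with $M_{ji}$ and is symplectic on $M_{ii}$. So the bimodule endomorphisms that are skew for $\omega_M$ form the Lie algebra $\prod_{i<j}gl(M_{ij})\times\prod_i sp(M_{ii})$. The group $B^\times$ acts trivially on it. Choose a generic $\Gamma$-fixed element of this Lie algebra. Its eigenvalues $z$ are non-zero, and its eigenspaces $M_z$ are simple bimodules. If $M_z=\Hom(U_j,U_i)$, then $M_{-z}=\Hom(U_i,U_j)$ is the dual space.

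Let $(y_z,y_{-z})$ be the moment map for the action of $GL(U_i)\times GL(U_j)$ on $M_z\oplus M_{-z}$, with two independent copies of the group if $i=j$. Up to sign, $y_z=m_zm_{-z}$ and $y_{-z}=-m_{-z}m_z$. Then $\xi|_B=y_0+\sum_{z\neq0}y_z$. We take the spectral invariants of
$$
\frac{y_0}{w}+\sum_{z\ne0}\frac{y_z}{w-z}.
$$
On a level set all $y_z$ are isospectral. The pairs $(m_z,m_{-z})$ with a given characteristic polynomial of the product form finitely many orbits of $GL(U_i)\times GL(U_j)$, by the classification of representations of the cyclic quiver. On each orbit, the symplectic form is the pull-back of the Kirillov form by the moment map. Hence, generically on the level set, $\omega_\Omega=\phi(y_0)+\sum\phi(y_z)$. By (\ref{gaudin}) this equals $\omega_{\Omega'}$. \qed

\section{Liouville integrability.}

In this section we prove Theorem 2. We use the data of Proposition 1. Let $\Sigma\subset X$ be the preimage of the set where $\A\ne\pi_*{\cal E}nd\,E$. It is non-empty by (\ref{acyc}). At each $p\in\Sigma$ choose a local parameter $t$ and a trivialization of $E$.

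Let $\g$ be the sum, over $p\in\Sigma$, of the matrix algebras over $\C((t))$. Let $\a\subset\g$ be the completion of $\A$, and let $\g_-$ be the algebra of sections of ${\cal E}nd\,E$ over $X\setminus\Sigma$. Condition (\ref{acyc}) means that
$$
\g=\a\oplus\g_- .
$$
In particular, $1\notin\a$. For $b\in\g_-$ we denote by $b(0)\in V$ its value over $\lambda=0$.

The expression $\ell(x)=L\,d\lambda/\lambda$ is a rational 1-form on $X$ with values in ${\cal E}nd\,E$. Under the trace pairing it is the section $x\,d\lambda/\lambda$ of $\A^*\otimes\omega_{\P^1}(0)\cong V\otimes{\cal O}$. Dividing by $dt/t$, we also regard $\ell(x)$ as an element of $\g$, and we put $\langle a,b\rangle=\sum_p\res\tr(ab)\,dt/t$.

Outside $\Sigma$, the only poles of $\ell(x)$ are simple poles over $0$ with residues $x_\alpha$. Moreover,
\begin{equation}\label{ell}
\langle\ell(x),\a\rangle=0,\qquad \langle\ell(x),b\rangle=-\tr(x\,b(0))\quad\mbox{for }b\in\g_-,
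\end{equation}
and these relations determine $\ell(x)$.

At every point outside $\Sigma$, the value of $\ell(x)$ (or the residue, over $0$) runs over all matrices as $x$ varies. Matrices without a cyclic vector form a set of codimension three. So for generic $x$ all these values have cyclic vectors.

From now on $x$ is the generic point of $V$, all objects are taken over $\K=\overline{\C(x)}$, and $\ell=\ell(x)$. The eigenvalues of $\ell$ are distinct on each component of $X$.

\subsection*{The lattices}

Choose $e$ so that at every $p\in\Sigma$ the eigenvalues of $\ell$ are series in $t^{1/e}$. Let $\Theta$ be the polynomial in $\ell$ obtained by replacing each eigenvalue by its part with negative powers of $t$. Let ${\cal R}$ be the $\K[[t^{1/e}]]$-algebra generated by the spectral projectors of $\Theta$ and by $\ell-\Theta$. These generators commute and are integral. So, if $\Lambda_0$ is the standard lattice of $E$ over $\K[[t^{1/e}]]$, then
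$$
\Lambda={\cal R}\,\Lambda_0
$$
is a lattice. This construction is modelled on that of G\'erard and Levelt \cite{GL}. We use the same letters for the collections of these objects over all $p\in\Sigma$.

Put $K=\{a\in\g:\ a\Lambda\subset\Lambda\}$. The lattice $\Lambda$ is stable under the Galois group of $t^{1/e}$. Therefore the annihilator of $K$ is
$$
K^\perp=\{a\in\g:\ a\Lambda\subset t^{1/e}\Lambda\}.
$$
Fix $N$ with $t^NK\subset\a$. Then $\ell$ defines a functional $\xi$ on $K/t^NK$.

For a subspace ${\mathfrak u}\subset\g$, let ${\mathfrak u}^\omega$ be its orthogonal complement with respect to the form $\langle\ell,[a,b]\rangle$. The kernel of this form is the centralizer $\z$ of $\ell$. After adding $\z$, all subspaces used below lie between $t^NK+\z$ and $(t^NK)^\omega$. The quotient of these two is a finite-dimensional symplectic space, so the usual rules for orthogonal complements hold. By (\ref{ell}), $\a\subset\a^\omega$.

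\medskip
{\bf Lemma 4.} {\it (a) If $a\in K+K^\omega$ and $r\in{\cal R}$, then $[a,r]\Lambda\subset\Lambda$.

(b) $\a\cap(K+\z)=\a\cap K$.}

{\bf Proof.} (a) It suffices to take $a\in K^\omega$, that is, $[a,\ell]\in K^\perp$. Choose a basis of $\Lambda$ in which $\Theta$ is diagonal. On an off-diagonal block, ${\rm ad}\,\ell$ is the sum of a scalar with a pole and a term $O(1)$. Hence the off-diagonal blocks of $a$ are $O(1)$. On the diagonal blocks we have $[a,\ell-\Theta]=[a,\ell]$. So the claim holds for the generators of ${\cal R}$, and then for all $r$.

(b) Let $a=b+c\in\a$, where $b\in K$ and $c\in\z$. Then $c\Lambda_0\subset\Lambda$. Since $c$ commutes with ${\cal R}$, we get $c\in K$. \qed

Let $G$ be the group of invertible elements of the form $1+a$, $a\in\a$. Pairs consisting of a lattice with fixed bounds and a functional on the corresponding algebra $K/t^NK$ form an algebraic variety. On this variety consider the equivalence relation generated by the action of $G$ and by the action of $K^\times$ on the functional.

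Let $k$ be the field generated by the Lax integrals and by the field of definition of the class of $(\Lambda,\xi)$. The latter is generated by the values at $(\Lambda,\xi)$ of rational functions that are constant on classes. Since $(\Lambda,\xi)$ is canonically constructed from $x$, we have $k\subset\C(x)$. Let $T$ be the space of derivations of $\K$ over $k$. It is a subspace of the tangent space to the adjoint orbit of $x$.

For $a\in\a^\omega$ write $a=a_++a_-$, with $a_+\in\a$ and $a_-\in\g_-$. Define a derivation by $\delta_ax=[a_-(0),x]$. The form $[a_-,\ell]$ satisfies (\ref{ell}) with $\delta_ax$ in place of $x$. So
\begin{equation}\label{delta}
\delta_a\ell=[a_-,\ell].
\end{equation}
Put $\w=\a+\big(\a^\omega\cap(K+K^\omega)\big)$.

\medskip
{\bf Lemma 5.} {\it The derivations $\delta_a$, $a\in\w$, belong to $T$. The subspace $T$ is coisotropic in the tangent space to the orbit of $x$.}

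{\bf Proof.} Since $\delta_a=0$ for $a\in\a$, let $a=b+c\in\a^\omega$, with $b\in K$ and $c\in K^\omega$. By (\ref{delta}), $\delta_a$ kills the Lax integrals and the eigenvalues of $\ell$.

The operator $\nabla=\delta_a+a_+$ preserves $\Lambda_0$ and satisfies $[\nabla,\ell]=[a,\ell]$. The generators $r$ of ${\cal R}$ are polynomials in $\ell$ whose coefficients are killed by $\delta_a$. So $[\nabla,r]=[a,r]$, and $\nabla\Lambda\subset\Lambda$ by Lemma 4(a). Thus, up to the action of $a_+\in{\rm Lie}\,G$, the derivation $\delta_a$ leaves $\Lambda$ fixed. It moves $\xi$ by the action of $b$, because $[c,\ell]\in K^\perp$. This motion is tangent to the class of $(\Lambda,\xi)$. Hence $\delta_a\in T$.

The subspace $K+K^\omega$ contains its orthogonal complement $K^\omega\cap(K+\z)$. Therefore
$$
\w^\omega=\a+\z+\big(\a^\omega\cap K^\omega\cap(K+\z)\big)\subset\w .
$$
Let a tangent vector $v$ to the orbit of $x$ be orthogonal to all $\delta_a$, $a\in\w$. By (\ref{ell}), $\langle\ell(v),\w\rangle=0$. Since $\z\subset\w$, it follows that $\tr(\ell(v)\ell^j)=0$ on $X$ for all $j$. On the affine curve $X\setminus\Sigma$ these equations define the image of ${\rm ad}\,\ell$, because all values of $\ell$ have cyclic vectors. So $\ell(v)=[b,\ell]$ for some $b\in\g_-$. Then $b\in\w^\omega\subset\w$ and $v=\delta_bx$. Thus the $\delta_a$, $a\in\w$, already span a coisotropic subspace. \qed

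\subsection*{Reduction to a pair}

The class of $(\Lambda,\xi)$ is defined over $k$, so it has a point $(\Lambda^\circ,\xi_0)$ over $\bar k$. Choose $g\in G(\K)$ with $g\Lambda=\Lambda^\circ$, and put
$$
\ell^\circ=g\ell g^{-1},\qquad K^\circ=gKg^{-1},\qquad \xi^\circ=\ell^\circ|_{K^\circ}.
$$
Over $\bar k$ define
$$
C=K^\circ/t^NK^\circ,\qquad B=\big((\bar k\oplus\a)\cap K^\circ\big)/t^NK^\circ .
$$
Let $\Omega$ be the orbit of $\xi_0$. Let $\Omega'$ be the one-point orbit formed by the functional that vanishes on $\a\cap K^\circ$ and equals $-\tr x$ at the unity. Let $\Gamma$ be the image, in the group of semi-linear automorphisms of $C$, of the stabilizer of $\Lambda^\circ$ in $G(\bar k)\rtimes\Gal(\bar k/k)$. These data form a pair over $k$, and $\xi^\circ$ is a $\K$-point of $Z=Z(C,B)$.

\medskip
{\bf Lemma 6.} {\it (a) The vectors $\delta\xi^\circ$, $\delta\in T$, and the vectors generated by $B$ span the Zariski tangent space of $Z$ at $\xi^\circ$.

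(b) The Kirillov form of the orbit of $x$, restricted to $T$, is the pull-back of $-\omega$ under the map $\delta\mapsto\delta\xi^\circ$.}

{\bf Proof.} (a) Conjugate back by $g$. A tangent vector to $Z$ is then generated by some $b\in K$ with $b\in(\a\cap K)^\omega$. By Lemma 4(b), $(\a\cap K)^\omega=\a^\omega+K^\omega$. So there is $c\in K^\omega$ with $a=b+c\in\a^\omega$, and $\delta_a\in T$ by Lemma 5. We have
$$
g^{-1}(\delta_a\ell^\circ)\,g=[a+b',\ell],\qquad b'=g^{-1}\delta_ag-a_+\in\a .
$$
Both $\delta_a+g^{-1}\delta_ag$ and $\delta_a+a_+$ preserve $\Lambda$. Hence $b'\in\a\cap K$. So $\delta_a\xi^\circ$ is the given vector plus a vector generated by $B$.

(b) Let $d$ be the differential of $\K$ over $\bar k$. Then $\ell$ is isospectral, and $\phi(\ell)$ is a rational 1-form on $X$. Lemma 1(b) and the residue theorem give
$$
\phi(x)=-\sum_{p\in\Sigma}\res_p\phi(\ell).
$$
Since $\langle\ell,g^{-1}dg\rangle=0$, formula (\ref{gauge}) allows us to replace $\ell$ by $\ell^\circ$ in this sum. Write $\ell^\circ=h\ell^1h^{-1}$, where $h\in(K^\circ)^\times$ and $\ell^1|_{K^\circ}=\xi_0$. By (\ref{gauge}) again,
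$$
\sum_p\res_p\phi(\ell^\circ)=\sum_p\res_p\phi(\ell^1)-d\,\xi_0(h^{-1}dh).
$$
The second term on the right, with its sign, is the pull-back of $\omega_\Omega=\omega$.

It remains to show that the first term vanishes. In a basis of $\Lambda^\circ$ defined over $\bar k$, the coefficients of the non-positive powers of $t$ in $\ell^1$ lie in $\bar k$, since they are determined by $\xi_0$. By the construction of $\Lambda$, in some basis of $\Lambda^\circ$ over $\K$ we have $\ell^1=\Theta+y^0+o(1)$ with diagonal $\Theta$. The entries of $\Theta$ are defined over $\bar k$. The existence of such a basis is a finite system of algebraic conditions over $\bar k$, so the basis can be chosen over $\bar k$. Then $dy^0=0$, and Lemma 1(c) gives $\phi(\ell^1)=o(1)$. \qed

{\bf Proof of Theorem 2.} Let $Z_0\subset Z$ be the smallest $B^\times$-stable closed subvariety over $\bar k$ that contains $\xi^\circ$. By Lemma 6(a), its tangent space at $\xi^\circ$ is the whole Zariski tangent space of $Z$. So $Z_0$ is a component of $Z$, and the $B^\times$-orbit of $\xi^\circ$ is generic in it. Let $f_1,\dots,f_r$ be a complete $\Gamma$-invariant family given by Proposition 2. The values $F_i=f_i(\xi^\circ)\in\K$ are well defined.

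We claim that $F_i\in\C(x)$. Let $\sigma\in\Gal(\K/\C(x))$. Choose $g_1\in G(\bar k)$ with $g_1\sigma(\Lambda^\circ)=\Lambda^\circ$. Since $\sigma$ fixes $\Lambda$ and $\ell$, the element $g_1\sigma(g)g^{-1}$ of $G$ preserves $\Lambda^\circ$. So it defines an element of $B^\times(\K)$, and this element takes $\xi^\circ$ to $g_1\sigma(\xi^\circ)$. By $\Gamma$-invariance,
$$
\sigma(F_i)=f_i(g_1\sigma(\xi^\circ))=F_i .
$$

Put ${\cal F}=k(F_1,\dots,F_r)\subset\C(x)$. By Lemma 6 and the completeness of the $f_i$, the derivations that kill ${\cal F}$ form a maximal isotropic subspace of $T$. By Lemma 5, this subspace is Lagrangian in the tangent space to the orbit of $x$. Therefore ${\cal F}$ is Poisson commutative, and its transcendence degree is
$$
\sum n_\alpha^2-\tfrac12\sum n_\alpha(n_\alpha-1)=\tfrac12\sum n_\alpha(n_\alpha+1).
$$
By construction, ${\cal F}$ contains the Lax integrals. \qed

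\section{Conclusion.}

We have found the form of $S_\lambda$ for all multiplications compatible with a semi-simple one, and we have proved that all the corresponding equations (\ref{top}) are Liouville integrable. The additional integrals are rational, and the proof gives no control of their denominators. We do not know whether they can always be chosen polynomial, or in involution with respect to both brackets of the pencil. The skew-symmetric reductions of \cite{OS1} are not covered by our argument, since it uses associative subalgebras at every step. It would also be interesting to find the least $n$ for which $Mat_n$ has a compatible multiplication that is not given by a Nijenhuis operator.

\end{document}
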